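\documentclass[a4paper,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\im}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pr}[1]{|#1\rangle\langle#1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Uniqueness, non-explosion and selection by noise for bosonic Hamiltonians which are not essentially self-adjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Lindblad equation for finitely many bosonic modes with a polynomial Hamiltonian of degree $k$. When $k\ge3$, the Hamiltonian alone may define infinitely many unitary evolutions, or none. We prove that arbitrarily weak photon loss restores uniqueness for \emph{every} cubic Hamiltonian, and that arbitrarily weak dephasing does so up to degree five. More generally, dephasing by the power $N^\gamma$ of the number operator gives uniqueness if $2\gamma>\frac k2-1$ and prevents explosion if $2\gamma\ge k$. The $k$-photon squeezing Hamiltonian shows that all these bounds are sharp. For this Hamiltonian we also prove that the vanishing-noise limit selects the outgoing evolution.
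\end{abstract}

\tableofcontents

\section{Introduction}
Polynomials in creation and annihilation operators are the standard Hamiltonians of nonlinear optics and of continuous-variable quantum computing. This article is about such a Hamiltonian $H$ in the presence of Markovian noise, that is, about the Lindblad equation
\begin{equation}\label{ME}
\frac{\mathrm d}{\mathrm dt}\rho_t=\cL\rho_t:=-\im[H,\rho_t]+\kappa\sum_{j=1}^J\Big(L_j\rho_tL_j^*-\frac12\{L_j^*L_j,\rho_t\}\Big),\qquad \rho_0=\rho^0 .
\end{equation}
Here $\kappa>0$ is the intensity of the noise. Photon loss corresponds to taking the annihilation operators as the $L_j$. Dephasing corresponds to $L=N^\gamma$, where $N$ is the number operator and $\gamma=1$ is the usual case. For dephasing, \eqref{ME} is formally the average of the stochastic Schr\"odinger equation $\mathrm d\psi=-\im H\psi\dd t-\im\sqrt\kappa N^\gamma\psi\circ\mathrm dW$.

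For $\kappa=0$ the problem is in general ill posed. Probability can reach infinite photon number in finite time, which we call \emph{explosion}, and the equation does not say what comes back. We determine how fast the noise has to grow in order to restore uniqueness, and how fast in order to prevent explosion. We first recall what is known.

\subsection{Uniqueness of the dynamics}
The model case is the $k$-photon squeezing Hamiltonian
\begin{equation}\label{Hk}
H^{(k)}=\im\big((a^*)^k-a^k\big),\qquad k\ge3,
\end{equation}
whose meaning has been debated since \cite{FNS,BM}. It has deficiency indices $(k,k)$; see Fischer, Burgarth and Lonigro \cite{FBL1} and the references there. Ashhab et al.\ \cite{AFLBB} showed that its truncations of even and of odd dimension converge to different evolutions. The same difficulty affects many Hamiltonians in current use, such as $p^2+x^2+x^3$, and some have no self-adjoint extension at all \cite{FSBL}. For several modes, essential self-adjointness is undecidable \cite{RMS}.

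The papers \cite{AFLBB,FSBL} conclude that additional physical input is needed to fix the dynamics. The input considered in \cite{FBL1,AFLBB} is a Kerr-type term at least as large as $H^{(k)}$. To our knowledge it has remained open whether loss or dephasing, which are present in every experiment and are of lower order than $H$, can be that input.

The theory of \eqref{ME} with unbounded coefficients goes back to Davies \cite{Davies}; see also \cite{SHW}. Its starting point is a chosen realization of $-\im H-\frac\kappa2\sum L_j^*L_j$ as a generator. Uniqueness is then deduced from conservation of the trace, for instance by the criterion of Chebotarev and Fagnola \cite{CF}. For polynomial coefficients, Gondolf, M\"obus and Rouz\'e \cite{GMR} proved well-posedness when the generator satisfies differential inequalities for the moments of $N$. Smoothing and convergence of truncations are studied under such inequalities in \cite{CGM,RR}. These methods cannot cover $H^{(3)}$ with photon loss, because we shall see that its solution does not conserve the trace.

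\subsection{No explosion by noise}
For ordinary differential equations, a noise of sufficiently fast growth can prevent explosion. The proofs use a Lyapunov function and Khasminskii's test \cite{Kh}; see \cite{Mau} for Stratonovich noise. For the nonlinear Schr\"odinger equation, Brze\'zniak, Ferrario, Maurelli and Zanella \cite{BFMZ} obtained global solutions by combining a superlinear noise with a Lyapunov bound that is uniform along the Galerkin approximations. We use this scheme in Section \ref{S4}.

Dephasing, however, leaves every function of $N$ invariant, so it does not improve the moment inequalities for any $\gamma$. The Lyapunov function has to be corrected, as in the perturbed test function method \cite{PSV}. An earlier example in which noise restores uniqueness although energy is lost at infinity is the dyadic model of Barbato, Flandoli and Morandin \cite{BFM}.

\subsection{Removing the regularization}
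Fischer, Burgarth and Lonigro \cite{FBL2} asked whether a distinguished realization of $H^{(k)}$ emerges when the regularization is removed. For Kerr-type terms they proved that it does not: every extension compatible with the rotational symmetry is the limit along some sequence. In scattering theory, on the other hand, a vanishing absorbing potential selects outgoing waves \cite{Zw}.

\subsection{Main results}
For Hamiltonians of degree $k\ge3$ and $L=N^\gamma$ we find three regimes.
\begin{center}
\begin{tabular}{c|l|l}
 & every $H$ of degree $k$ & $H=H^{(k)}$\\ \hline
$2\gamma<\frac k2-1$ & existence & non-uniqueness\\
$\frac k2-1<2\gamma<k$ & existence and uniqueness & explosion\\
$2\gamma\ge k$ & uniqueness, no explosion & all moments propagate
\end{tabular}
\end{center}
Photon loss behaves like the case $\gamma=\frac12$. On the line $2\gamma=\frac k2-1$, uniqueness holds for large $\kappa$ and fails for small $\kappa$; we do not decide the intermediate values. The positive results hold for any number of modes and need no information on the deficiency indices of $H$. For $H^{(k)}$ we also show that, in contrast with \cite{FBL2}, the limit $\kappa\to0$ exists and is the same for a whole range of noises.

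The uniqueness proof has two steps. First, the noise forces any solution of $\cL\sigma=\lambda\sigma$ to decay away from the diagonal in the number basis. Second, since $\sigma$ is compact, this decay makes its eigenvectors regular, and a maximum principle can be applied at the top eigenvector.

Section \ref{S2} contains the assumptions and the precise statements. Uniqueness is proved in Section \ref{S3} and non-explosion in Section \ref{S4}. Sections \ref{S5} and \ref{S6} treat sharpness and the vanishing-noise limit. Appendix \ref{App} constructs the Lyapunov function used in these two sections.

\section{Mathematical setting, assumptions and main results}\label{S2}
Let $\cH=\ell^2(\mathbb N^d)$, with annihilation operators $a_1,\dots,a_d$. Put $N=\sum a_j^*a_j$ and $\Lambda=N+1$. Let $\Pi_n$ be the projection onto $\{N=n\}$, let $P_M=\sum_{n\le M}\Pi_n$, and let $\cD=\bigcup_MP_M\cH$. We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle_2$ for the Hilbert--Schmidt norm and product. A \emph{state} is a positive operator of trace one.

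\subsection{Banded operators}
A \emph{matrix} is a sesquilinear form $X$ on $\cD$, with blocks $X_{nm}=\Pi_nX\Pi_m$. Inequalities between matrices are meant as forms on $\cD$. A matrix is \emph{finite} if only finitely many blocks are nonzero. It has \emph{order} $\alpha$ if, for some $K$ and $C$,
\[
X_{nm}=0\ \text{ for }|n-m|>K,\qquad \|X_{nm}\|\le C(1+n)^\alpha .
\]
The product of such a matrix with an arbitrary matrix is defined by finite sums. We use three elementary facts.
\begin{itemize}
\item[(a)] Orders add under products. If $X$ has order $\alpha$, so does $X^*$, and $\Lambda^{-\theta}X\Lambda^{\theta-\alpha}$ is bounded for every real $\theta$.
\item[(b)] A polynomial of degree $k$ in the $a_j,a_j^*$ has order $k/2$. The commutator of two such polynomials has degree at most $2k-2$.
\item[(c)] Let $X$ have order $\alpha$, and let $u>0$ satisfy $|\log u(n+1)-\log u(n)|\le p/(n+1)$. Then $u(N)Xu(N)^{-1}-X$ has order $\alpha-1$, with constants that depend on $u$ only through $p$.
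\end{itemize}

\subsection{The noise term}
Our assumptions are as follows.
\begin{itemize}
\item[\textbf{(H1)}] $H=H^*$ has order $h$, and the $L_j$ have order $\gamma>0$.
\item[\textbf{(H2)}] $\sum_jL_j^*L_j\ge c_0\Lambda^{2\gamma}-C_0$ for some $c_0,C_0>0$.
\item[\textbf{(H3)}] $\sum_j(L_jL_j^*-L_j^*L_j)\le C_0$.
\end{itemize}
Set $s_0=\max(h,2\gamma)$ and $G=-\im H-\frac\kappa2\sum_jL_j^*L_j$. Then $G$ has order $s_0$, and $\cL$ and its dual act on arbitrary matrices by
\[
\cL X=GX+XG^*+\kappa\sum_jL_jXL_j^*,\qquad \cL^\dagger X=G^*X+XG+\kappa\sum_jL_j^*XL_j .
\]

\begin{definition}
A \emph{solution} of \eqref{ME} is a family $(\rho_t)_{t\ge0}$ of Hilbert--Schmidt operators, locally bounded in $\|\cdot\|_2$, whose entries are $C^1$ in $t$ and satisfy \eqref{ME}. It is \emph{physical} if $\rho_t\ge0$ and $\tr\rho_t\le1$ for all $t$.
\end{definition}
No moment bound and no boundary condition at infinity is imposed.

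\subsection{Examples of noise terms}
The conditions on the $L_j$ hold in each of the following cases.
\begin{itemize}
\item Photon loss on every mode: $L_j=c_ja_j$ with $c_j>0$, and $\gamma=\frac12$. Thermal terms $c_j'a_j^*$ may be added.
\item Dephasing of every mode: $L_j=c_ja_j^*a_j$ with $c_j>0$, and $\gamma=1$. Loss and thermal terms may be added.
\item A single operator $L=N^\gamma$. For $\gamma=2$ this is a white-noise fluctuation of a Kerr coefficient.
\end{itemize}

\subsection{Statement of the main results}
Truncations are defined in Section \ref{S31}. They include the usual replacement of $H$ and $L_j$ by $P_MHP_M$ and $P_ML_jP_M$.

\begin{theorem}\label{T1}
Assume (H1)--(H3). Suppose that $2\gamma>h-1$ and $\kappa>0$, or that $2\gamma=h-1$ and $\kappa>\kappa_*$, where $\kappa_*$ depends only on $H$ and the $L_j$. Then \eqref{ME} has at most one solution for each initial datum. If $\rho^0$ is a state, the solution exists, is physical, and is the entrywise limit of every truncation.
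\end{theorem}

\begin{theorem}\label{T2}
Let $H$ be a symmetric polynomial of degree $k\ge3$. Let $L=N^\gamma$ with $2\gamma\ge k$, and let $\kappa>0$. For every state $\rho^0$ the solution satisfies $\tr\rho_t=1$. Moreover, for every $s>0$ there is $C_s$ such that
\[
\tr(\Lambda^s\rho_t)\le C_se^{C_st}\tr(\Lambda^s\rho^0),\qquad t\ge0.
\]
\end{theorem}

The next two theorems concern the model
\begin{equation}\label{model}
d=J=1,\qquad H=H^{(k)},\qquad h=\tfrac k2,\qquad L=N^\gamma\ \text{ or }\ L=a\ \ (\text{with }\gamma=\tfrac12).
\end{equation}
We write $e_n$ for the number basis and $B=-\im H^{(k)}=(a^*)^k-a^k$.

\begin{theorem}\label{T3}
Consider \eqref{model}.
\begin{itemize}
\item[(i)] If $2\gamma<k$ and $\kappa>0$, there is a physical solution starting from the vacuum with $\tr\rho_t<1$ for some $t$.
\item[(ii)] If $2\gamma<\frac k2-1$ and $\kappa>0$, or if $2\gamma=\frac k2-1$ and $\kappa>0$ is small, then two different physical solutions start from the same state.
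\end{itemize}
\end{theorem}

\begin{corollary}
Arbitrarily weak photon loss on every mode gives uniqueness for all polynomial Hamiltonians of degree $k$ if and only if $k\le3$. Arbitrarily weak ordinary dephasing does so if and only if $k\le5$.
\end{corollary}

A bounded $\cH$-valued function $\psi$ which solves $\psi'=B\psi$ entrywise is called \emph{outgoing} if, for every $\lambda>0$, its Laplace transform $w=\int_0^\infty e^{-\lambda t}\psi_t\dd t$ satisfies
\begin{equation}\label{out}
n^{k/4}(w_{n+k}-w_n)\longrightarrow0\qquad(n\to\infty).
\end{equation}

\begin{theorem}\label{T4}
Consider \eqref{model} with $\frac k2-1<2\gamma<\frac k2+1$, and let $\psi^0\in\cD$ be a unit vector. There is exactly one outgoing solution $\psi$ with $\psi_0=\psi^0$. As $\kappa\to0$, the solution of \eqref{ME} with $\rho^0=\pr{\psi^0}$ converges to $\pr{\psi_t}$, entrywise and locally uniformly in $t$.
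\end{theorem}
This covers photon loss for $k=3$, ordinary dephasing for $k=3,4,5$, and a nonempty range of $\gamma$ for every $k$. The limit does not depend on $L$. It is not unitary; see Remark \ref{last}.

\section{Existence and uniqueness of solutions}\label{S3}
\subsection{The Galerkin approximation}\label{S31}
A \emph{truncation} is a sequence of generators $\cL_M$ of positive, trace non-increasing semigroups on the operators on $P_M\cH$, such that $\|\cL_M^\dagger X-\cL^\dagger X\|\to0$ for every finite matrix $X$.

\begin{lemma}\label{exist}
Let $\rho^0\ge0$ with $\tr\rho^0\le1$, and put $\rho^M_t=e^{t\cL_M}(P_M\rho^0P_M)$. Every subsequence of $(\rho^M)$ has a further subsequence which converges to a physical solution, entrywise and locally uniformly in $t$.
\end{lemma}
\begin{proof}
For finite $X$ and large $M$ we have
\[
\tr(X\rho^M_t)=\tr(X\rho^0)+\int_0^t\tr(\rho^M_r\cL_M^\dagger X)\dd r .
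\]
Since $\rho^M_r\ge0$ and $\tr\rho^M_r\le1$, each entry is Lipschitz in $t$, uniformly in $M$. The Arzel\`a--Ascoli theorem and a diagonal argument give a limit. It satisfies the same identity with $\cL^\dagger X$, which is a finite matrix. Positivity passes to the limit, and so does the trace bound, by Fatou's lemma.
\end{proof}

For a priori estimates we use the \emph{absorbing truncation}
\begin{equation}\label{abs}
\cL_M\rho=P_M(\cL\rho)P_M-\{V_M,\rho\},\qquad V_M=M^{s_0+1}e^{N-M}P_M .
\end{equation}
It has Lindblad form, with $P_MGP_M-V_M$ in place of $G$ and $P_ML_jP_M$ in place of $L_j$, and it does not increase the trace. It is a truncation because $V_M\to0$ on each fixed block. Its advantage is that it preserves Lyapunov inequalities.

\begin{lemma}\label{transfer}
Let $Z=Z^*$ have order $s\ge0$. Suppose that the matrix $\widetilde Z$ with blocks $\cosh(\frac{n-m}2)Z_{nm}$ satisfies $\widetilde Z\ge c\Lambda^s$ for some $c>0$. Put $Z_M=P_MZP_M$. Then, for \eqref{abs} and large $M$,
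\[
\cL_M^\dagger Z_M\le P_M(\cL^\dagger Z)P_M,\qquad \cL_MZ_M\le P_M(\cL Z)P_M .
\]
\end{lemma}
\begin{proof}
The matrix $E_M=P_M\,\cL^\dagger(Z_M-Z)\,P_M$ has norm at most $CM^{s+s_0}$. Its nonzero blocks have both indices in $[M-K,M]$, for a fixed $K$. On the other hand,
\[
\{V_M,Z_M\}=2V_M^{1/2}\widetilde ZV_M^{1/2}\ge2c\,V_M\Lambda^s .
\]
The right-hand side is diagonal and nonnegative, and on those levels it is at least $c'M^{s+s_0+1}$. Hence $E_M-\{V_M,Z_M\}\le0$ for large $M$. The proof for $\cL$ is the same.
\end{proof}

\subsection{Decay away from the diagonal}
In the rest of this section the hypotheses of Theorem \ref{T1} are in force, and $s=s_0$.

\begin{proposition}\label{decay}
If $\sigma$ is Hilbert--Schmidt and $\cL\sigma=\lambda\sigma$ with $\lambda\ge0$, then $\Lambda^s\sigma\Lambda^{-s}$ is Hilbert--Schmidt.
\end{proposition}
\begin{proof}
For $R\ge1$ put
\[
\chi=(1+\Lambda/R)^{-2s},\qquad U=\chi\Lambda^{s-\gamma},\qquad V=\Lambda^{-s},\qquad Y=U\sigma V .
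\]
Fact (c) applies to $U^{\pm1}$ and $V^{\pm1}$ with $p=3s$, uniformly in $R$. The operator $\Lambda^sY\Lambda^s$ is Hilbert--Schmidt. Hence so is every term of the identity
\begin{equation}\label{Yeq}
\lambda Y=(UGU^{-1})Y+Y(V^{-1}G^*V)+\kappa\sum_j(UL_jU^{-1})\,Y\,(V^{-1}L_j^*V).
\end{equation}
We take the real part of its scalar product with $Y$. In what follows, constants do not depend on $R$.

By (c), $UGU^{-1}=G+E_1+\kappa E_2$, where $E_1$ has order $h-1$ and $E_2$ has order $2\gamma-1$. The columns of $Y$ lie in $D(\Lambda^s)$, where $H$ is symmetric, so $\re\langle Y,GY\rangle_2=-\frac\kappa2\sum_j\|L_jY\|_2^2$. By (H2), the first term on the right of \eqref{Yeq} contributes at most
\[
-\frac{\kappa c_0}2\|\Lambda^\gamma Y\|_2^2+C_1\|\Lambda^{\frac{h-1}2}Y\|_2^2+C\kappa\big(\|\Lambda^{\gamma-\frac12}Y\|_2^2+\|Y\|_2^2\big),
\]
where $C_1$ does not depend on $\kappa$.

For the second term we argue in the same way with $Y^*$ and discard the negative part. Since $h-1\le2\gamma$, it contributes at most $C(1+\kappa)\|Y\Lambda^\gamma\|_2^2$.

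By (a), the third term contributes at most
\[
C\kappa\|\Lambda^\gamma Y\|_2\|Y\Lambda^\gamma\|_2\le\frac{\kappa c_0}4\|\Lambda^\gamma Y\|_2^2+C\kappa\|Y\Lambda^\gamma\|_2^2 .
\]
Using $\lambda\ge0$ and $\|Y\|_2\le\|Y\Lambda^\gamma\|_2$, we obtain
\begin{equation}\label{main}
\frac{\kappa c_0}4\|\Lambda^\gamma Y\|_2^2\le C_1\|\Lambda^{\frac{h-1}2}Y\|_2^2+C_\kappa\big(\|\Lambda^{\gamma-\frac12}Y\|_2^2+\|Y\Lambda^\gamma\|_2^2\big).
\end{equation}

We now absorb the right-hand side. For $\theta<\gamma$ and $\varepsilon>0$,
\[
\|\Lambda^\theta Y\|_2^2\le\varepsilon\|\Lambda^\gamma Y\|_2^2+C_\varepsilon\|Y\Lambda^\gamma\|_2^2 .
\]
Next put $x=(1+n)/(1+m)$. The $(n,m)$ blocks of $\Lambda^\gamma Y$ and of $Y\Lambda^\gamma$ are $x^s\chi\sigma_{nm}$ and $x^{s-\gamma}\chi\sigma_{nm}$. Since $0<s-\gamma<s$, we have $x^{2(s-\gamma)}\le\varepsilon x^{2s}+C_\varepsilon$. As $\chi\le1$, it follows that
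\[
\|Y\Lambda^\gamma\|_2^2\le\varepsilon\|\Lambda^\gamma Y\|_2^2+C_\varepsilon\|\sigma\|_2^2 .
\]
If $h-1<2\gamma$, these two inequalities handle every term on the right of \eqref{main}. If $h-1=2\gamma$, the term with $C_1$ is absorbed directly, provided $\kappa>\kappa_*:=4C_1/c_0$. In both cases $\|\chi\Lambda^s\sigma\Lambda^{-s}\|_2\le C\|\sigma\|_2$. We conclude by letting $R\to\infty$.
\end{proof}

\subsection{A maximum principle}
\begin{proposition}\label{max}
If $\sigma$ is Hilbert--Schmidt and $\cL\sigma=\lambda\sigma$ with $\lambda>\kappa C_0$, then $\sigma=0$.
\end{proposition}
\begin{proof}
Since $\cL(\sigma^*)=(\cL\sigma)^*$, we may assume $\sigma=\sigma^*$. Suppose that $\sigma\ne0$. After changing its sign if necessary, the compact operator $\sigma$ has a largest eigenvalue $\mu>0$, with a unit eigenvector $\varphi$.

We claim that $\varphi\in D(\Lambda^s)$. By Proposition \ref{decay}, both $\sigma$ and $\Lambda^s\sigma\Lambda^{-s}$ are compact. So, for large $M$, the operator $T=\mu^{-1}(1-P_M)\sigma$ has norm less than one both on $\cH$ and on $D(\Lambda^s)$. From $\varphi=P_M\varphi+T\varphi$ we get $\varphi=\sum_{l\ge0}T^lP_M\varphi$. This series converges in $D(\Lambda^s)$, because $P_M\varphi\in\cD$. The claim follows.

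For $\psi\in\cD$ the equation for $\sigma$ gives
\[
\lambda\langle\psi,\sigma\psi\rangle=2\re\langle G^*\psi,\sigma\psi\rangle+\kappa\sum_j\langle L_j^*\psi,\sigma L_j^*\psi\rangle .
\]
By (a), this identity extends to $\psi\in D(\Lambda^s)$. Take $\psi=\varphi$. Using $\sigma\varphi=\mu\varphi$, $\sigma\le\mu$ and (H3), we find
\[
\lambda\mu\le\mu\kappa\sum_j\big(\|L_j^*\varphi\|^2-\|L_j\varphi\|^2\big)\le\mu\kappa C_0 .
\]
This contradicts $\lambda>\kappa C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Regard $\cL^\dagger$ as an operator on the Hilbert--Schmidt space whose domain is the set of finite matrices. For finite $X$,
\[
|\langle X,L_jXL_j^*\rangle_2|\le\tfrac12\|L_jX\|_2^2+\tfrac12\|L_j^*X^*\|_2^2 .
\]
Therefore, by (H3),
\[
\re\langle X,\cL^\dagger X\rangle_2=\re\langle X,\cL X\rangle_2\le\frac\kappa2\sum_j\big(\|L_j^*X^*\|_2^2-\|L_jX^*\|_2^2\big)\le\frac{\kappa C_0}2\|X\|_2^2 .
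\]
By Proposition \ref{max}, the range of $\lambda-\cL^\dagger$ is dense for $\lambda>\kappa C_0$. The Lumer--Phillips theorem \cite[Section 1.4]{Pazy} states that the closure of a densely defined dissipative operator $A_0$ generates a contraction semigroup if $\lambda-A_0$ has dense range for some $\lambda>0$. Applying it to $\cL^\dagger-\kappa C_0/2$, we see that the closure $A$ of $\cL^\dagger$ generates a $C_0$-semigroup.

Let $\rho$ be a solution with $\rho^0=0$. It is weakly continuous, and $\langle X,\rho_t\rangle_2=\int_0^t\langle AX,\rho_r\rangle_2\dd r$ holds for finite $X$, hence for all $X\in D(A)$. For such $X$, the function $r\mapsto\langle e^{(t-r)A}X,\rho_r\rangle_2$ has zero derivative on $[0,t]$. Thus $\rho_t=0$, which proves uniqueness. The remaining assertions follow from uniqueness and Lemma \ref{exist}.
\end{proof}

\section{No explosion}\label{S4}
\begin{proof}[Proof of Theorem \ref{T2}]
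Here $h=k/2$, and Theorem \ref{T1} applies. The dual generator is
\[
(\cL^\dagger X)_{nm}=(\im[H,X])_{nm}-\tfrac\kappa2(n^\gamma-m^\gamma)^2X_{nm}.
\]
Fix $s>0$. The matrix $\cL^\dagger\Lambda^s=\im[H,\Lambda^s]$ has order $s+h-1$, which is too large, but its diagonal blocks vanish. We cancel it with the symmetric corrector
\[
X_{nm}=\frac{2\,(\im[H,\Lambda^s])_{nm}}{\kappa(n^\gamma-m^\gamma)^2}\quad(n\ne m),\qquad X_{nn}=0 .
\]
Then $\cL^\dagger(\Lambda^s+X)=\im[H,X]$.

Write $H=\sum_{|r|\le k}H_r$, where $H_r$ collects the monomials that change $N$ by $r$. Then $X=\sum_{r\ne0}H_rF_r(N)$, where
\[
F_r(m)=\frac{2\im}\kappa\,\frac{(1+m)^s-(1+m+r)^s}{((m+r)^\gamma-m^\gamma)^2}
\]
for $m+r\ge0$, and $F_r(m)=0$ otherwise. We have $F_r(m)=O(m^{s+1-2\gamma})$ and $F_r(m+1)-F_r(m)=O(m^{s-2\gamma})$. Hence $X$ has order $h+s+1-2\gamma\le s-\frac12$. Moreover,
\[
[H,X]=\sum_{r\ne0}\big([H,H_r]F_r(N)+H_r[H,F_r(N)]\big).
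\]
By (b), $[H,H_r]$ has order $k-1$, while $[H,F_r(N)]$ has order $h+s-2\gamma$. So $[H,X]$ has order $s+k-2\gamma\le s$.

Put $Z=\Lambda^s+X+c$ with $c$ large. Then
\[
\tfrac12\Lambda^s\le Z\le C\Lambda^s,\qquad \widetilde Z\ge\tfrac12\Lambda^s,\qquad \cL^\dagger Z\le CZ .
\]
Lemma \ref{transfer} and Gronwall's lemma give $\tr(Z\rho^M_t)\le e^{Ct}\tr(Z_M\rho^0)$ for the absorbing truncation. The moment bound follows by Fatou's lemma.

It remains to show that the trace is conserved. Suppose first that $\rho^0$ is finite, and take $s>h$. The matrix $\cL^\dagger P_R=\im[H,P_R]$ is supported on the levels $|n-R|\le k$ and has norm $O(R^h)$. Hence
\[
\Big|\frac{\mathrm d}{\mathrm dt}\tr(P_R\rho_t)\Big|\le CR^{h-s}\tr(\Lambda^s\rho_t).
\]
Letting $R\to\infty$ gives $\tr\rho_t=1$. By Theorem \ref{T1}, the map $\rho^0\mapsto\rho_t$ is linear, positive and bounded in trace norm. The conclusion therefore extends to all states.
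\end{proof}

\section{Sharpness of the thresholds}\label{S5}
From now on we consider \eqref{model} with $2\gamma<k$, and $\cL_M$ is the absorbing truncation. Put
\[
b_n=\sqrt{(n+1)\cdots(n+k)}\quad(n\ge0),\qquad b_n=0\quad(n<0),\qquad q_n=\tfrac\kappa2n^{2\gamma}.
\]
Then $G=B-q(N)$ and $(Bw)_n=b_{n-k}w_{n-k}-b_nw_{n+k}$. For any matrix $X$,
\begin{equation}\label{comm}
[X,B]_{nm}=b_mX_{n,m+k}-b_{m-k}X_{n,m-k}+b_nX_{n+k,m}-b_{n-k}X_{n-k,m}.
\end{equation}

\subsection{A bound on the lifetime}
The following lemma is proved in Appendix \ref{App}.

\begin{lemma}\label{lyap}
There are symmetric matrices $Y,Y'$ of order $0$ and constants $\nu,c,C>0$ such that
\[
\cL^\dagger Y\ge c\Lambda^\nu-C,\qquad \cL Y'\ge c\Lambda^\nu-C .
\]
If $2\gamma<h+1$, one can take $\nu=\frac14$, and all the bounds are uniform in $\kappa\in(0,1]$.
\end{lemma}

For $\lambda>0$, the resolvent $R_M=(\lambda-\cL_M)^{-1}$ is a positive map. Put $Q_M=R_M^\dagger(P_M)$, so that $0\le Q_M\le1/\lambda$ and $\langle\xi,Q_M\xi\rangle=\tr R_M(\pr\xi)$. This quantity is the discounted lifetime of the state $\xi$.

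\begin{proposition}\label{life}
Let $\alpha=\nu^2/(4+4\nu)$. There are $\lambda,C>0$ such that, for large $M$,
\begin{equation}\label{Q}
\langle\xi,Q_M\xi\rangle\le C\|\Lambda^{-\alpha}\xi\|^2,\qquad\xi\in P_M\cH .
\end{equation}
If $2\gamma<h+1$, then $\lambda$ and $C$ can be chosen uniformly in $\kappa\in(0,1]$.
\end{proposition}
\begin{proof}
Put $Z=c_1-Y$ and $Z'=c_1-Y'$. Choose $c_1$ so large that both matrices are $\ge1$ and satisfy the hypothesis of Lemma \ref{transfer} with $s=0$. We have $\cL^\dagger1=0$ and $\cL1\in\{0,\kappa\}$. So for large $\lambda$ both $(\lambda-\cL^\dagger)Z$ and $(\lambda-\cL)Z'$ are $\ge c\Lambda^\nu$. Lemma \ref{transfer} and the positivity of $R_M$ give
\[
R_M^\dagger(\Lambda^\nu P_M)\le C,\qquad R_M(\Lambda^\nu P_M)\le C .
\]
Let $r\ge0$ be an integer and $P=P_{\min(r,M)}$. The second bound yields
\[
\tr\big(\Lambda^\nu R_M^\dagger(P)\big)=\tr\big(PR_M(\Lambda^\nu P_M)\big)\le C(1+r).
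\]
A positive operator is bounded by its trace, so $R_M^\dagger(P)\le C(1+r)\Lambda^{-\nu}$. Since $P_M\le P+(1+r)^{-\nu}\Lambda^\nu P_M$, the first bound now gives
\[
Q_M\le C\big((1+r)\Lambda^{-\nu}+(1+r)^{-\nu}\big).
\]
Let $\xi_l$ be the part of $\xi$ in $\{2^l\le\Lambda<2^{l+1}\}$. Taking $1+r$ of the order of $2^{l\nu/(1+\nu)}$, we obtain $\langle\xi_l,Q_M\xi_l\rangle^{1/2}\le C2^{-2\alpha l}\|\xi_l\|$. Summing over $l$ and using the Cauchy--Schwarz inequality proves \eqref{Q}.
\end{proof}

\subsection{Explosion}
\begin{proof}[Proof of Theorem \ref{T3}(i)]
Pass to a subsequence along which $Q_M\to Q$ entrywise and the approximations started from the vacuum converge to a physical solution $\rho$. Then $(\lambda-\cL^\dagger)Q=1$. Hence $X=1-\lambda Q$ satisfies $X\ge0$ and $\cL^\dagger X=\lambda X$. By \eqref{Q}, $X_{nn}\to1$.

We claim that $X_{00}>0$. Otherwise row $0$ of $X$ vanishes, by positivity. Suppose that rows $n$ and $n-k$ vanish, a row with negative index being empty. The corresponding columns vanish too. By \eqref{comm}, the $(n,n)$ entry of $\cL^\dagger X=\lambda X$ reduces to $(L^*XL)_{nn}=0$. Since $L^*XL\ge0$, row $n$ of $L^*XL$ vanishes. The $(n,m)$ entry of the equation then reduces to $b_nX_{n+k,m}=0$, so row $n+k$ of $X$ vanishes. By induction $X_{lk,lk}=0$ for all $l$, which contradicts $X_{nn}\to1$.

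Fatou's lemma now gives
\begin{equation}\label{I}
I:=\int_0^\infty e^{-\lambda t}\tr\rho_t\dd t\le Q_{00}<\frac1\lambda ,
\end{equation}
and so $\tr\rho_t<1$ for some $t$.
\end{proof}

\subsection{Non-uniqueness}
\begin{lemma}\label{growth}
Let $\lambda>0$ and $\kappa\ge0$. Suppose that, for all large $n$,
\begin{equation}\label{rec}
(\lambda+q_n)w_n=b_{n-k}w_{n-k}-b_nw_{n+k}.
\end{equation}
Then $b_n^{1/2}|w_n|\le C\prod_{m\le n}\big(1+C_k(\lambda+q_m)(1+m)^{-h}\big)$, where $C_k$ depends only on $k$.
\end{lemma}
\begin{proof}
Put $x_n=b_n^{1/2}|w_n|$. Since $b_{n-k}b_{n+k}\le b_n^2$, equation \eqref{rec} gives
\[
x_{n+k}\le x_{n-k}+C_k(\lambda+q_n)(1+n)^{-h}x_n .
\]
Iterate the resulting bound for $\max(x_n,x_{n+k})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Here $2\gamma\le h-1$, so $\nu=\frac14$ and $\alpha$ does not depend on $\kappa$. Let $\lambda$ be as in Proposition \ref{life}.

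\textbf{Step 1.} We construct a state $\sigma$ with $\cL\sigma=\lambda\sigma$. Define recursively a sequence $\varphi$, supported on the multiples of $k$, by $\varphi_0=1$ and $G\varphi=\frac\lambda2\varphi$. By Lemma \ref{growth},
\[
|\varphi_n|^2\le C(1+n)^{\epsilon-h},
\]
where $\epsilon=0$ if $2\gamma<h-1$, and $\epsilon=C_k\kappa$ if $2\gamma=h-1$. In the second case we take $\kappa$ so small that $\epsilon<2\alpha$. Then $\varphi\in\cH$, and the sequence $\xi=L\varphi$ satisfies $\|\Lambda^{-\alpha}\xi\|<\infty$.

By \eqref{Q}, the positive operators $R_M(\pr{P_M\xi})$ have bounded trace. A subsequence converges entrywise to a positive trace-class operator $\tau$ with $(\lambda-\cL)\tau=\pr\xi$. On the other hand, $(\lambda-\cL)\pr\varphi=-\kappa\pr\xi$. So we may take for $\sigma$ the normalization of $\pr\varphi+\kappa\tau$.

\textbf{Step 2.} The solution $e^{\lambda t}\sigma$ gains trace, and we compensate with a solution that loses trace. Let $\rho$ and $I$ be as in \eqref{I}. Then
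\[
\rho'_t=I^{-1}\int_0^\infty e^{-\lambda r}\rho_{t+r}\dd r
\]
is a positive solution. Since $1\ge\tr\rho_r\ge(\rho_r)_{00}\to1$ as $r\to0$, we have
\[
\tr\rho'_t=e^{\lambda t}\Big(1-I^{-1}\int_0^te^{-\lambda r}\tr\rho_r\dd r\Big)=1-(I^{-1}-\lambda)t+o(t),
\]
and $I^{-1}-\lambda>0$. Let $\sigma_t$ be a physical solution starting from $\sigma$. For small $\varepsilon>0$ and small $t_0>0$, the two solutions
\[
\varepsilon e^{\lambda t}\sigma+(1-\varepsilon)\rho'_t\qquad\text{and}\qquad\varepsilon\sigma_t+(1-\varepsilon)\rho'_t
\]
have trace at most one on $[0,t_0]$. They start from the same state and have different traces for $t>0$. Lemma \ref{exist} continues both of them beyond $t_0$ as physical solutions.
\end{proof}

\section{The vanishing-noise limit}\label{S6}
\begin{proof}[Proof of Theorem \ref{T4}]
Let $\kappa\le1$, and let $\rho^\kappa$ be the solution given by Theorem \ref{T1}.

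\textbf{Step 1: uniqueness of outgoing solutions.} Let $\varphi$ be the difference of the Laplace transforms of two outgoing solutions with the same datum. Then $B\varphi=\lambda\varphi$. Multiplying by $\bar\varphi$ and summing along a residue class modulo $k$, we get
\[
b_n|\varphi_{n+k}-\varphi_n|^2\ge-4b_n\re(\varphi_{n+k}\bar\varphi_n)=4\lambda\sum_{m\le n,\ m\equiv n}|\varphi_m|^2 .
\]
By \eqref{out} the left-hand side tends to zero, so $\varphi=0$. As $\lambda>0$ is arbitrary, the two solutions coincide.

\textbf{Step 2: the jump term is negligible.} Put $\psi^M_t=\exp\big(t(P_MGP_M-V_M)\big)\psi^0$. Then $\|\psi_t^M\|\le1$ and $\kappa\int_0^\infty\|L\psi^M_t\|^2\dd t\le1$. Duhamel's formula gives
\[
\rho^M_t-\pr{\psi^M_t}=\kappa\int_0^te^{(t-r)\cL_M}\big(\pr{L\psi^M_r}\big)\dd r\ge0 .
\]
Take $\lambda$ from Proposition \ref{life}. For every $R\ge1$ we have $\|\Lambda^{-\alpha}L\psi\|^2\le C_R\|\psi\|^2+R^{-2\alpha}\|L\psi\|^2$. Hence \eqref{Q} yields
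\begin{equation}\label{jump}
\int_0^\infty e^{-\lambda t}\tr\big(\rho^M_t-\pr{\psi^M_t}\big)\dd t\le C\big(\kappa C_R+R^{-2\alpha}\big),
\end{equation}
with constants independent of $\kappa$ and of large $M$.

Along a subsequence in $M$, $\psi^M$ converges entrywise to a solution $\psi^\kappa$ of $\psi'=G\psi$ with $\|\psi^\kappa_t\|\le1$. The bound \eqref{jump} passes to $\rho^\kappa_t-\pr{\psi^\kappa_t}\ge0$. Each entry of $\psi^\kappa$ and of $\rho^\kappa$ is Lipschitz in $t$, uniformly in $\kappa$. So every sequence $\kappa\to0$ has a subsequence along which both converge entrywise, locally uniformly in $t$. The limit $\psi$ of $\psi^\kappa$ is bounded and solves $\psi'=B\psi$. By \eqref{jump}, the limit of $\rho^\kappa_t$ is $\pr{\psi_t}$. In view of Step 1, it only remains to show that $\psi$ is outgoing.

\textbf{Step 3: the radiation condition.} Now let $\lambda>0$ be arbitrary. Let $w$ be the real or the imaginary part of the Laplace transform of $\psi^\kappa$. It is bounded and satisfies \eqref{rec} beyond the support of $\psi^0$. Put
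\[
\beta_n=b_n-b_{n-k},\qquad m_n=\lambda+q_n+\beta_n,\qquad z_n=b_n(w_n-w_{n+k}).
\]
Equation \eqref{rec} becomes $z_n+z_{n-k}=m_nw_n$. Eliminating $w$ gives
\begin{equation}\label{zrec}
\frac{z_{n+k}}{m_{n+k}}=\frac{z_{n-k}}{m_n}-c_nz_n,\qquad c_n=\frac1{b_n}+\frac1{m_{n+k}}-\frac1{m_n}.
\end{equation}
As $n\to\infty$,
\[
\frac{b_n(\beta_{n+k}-\beta_n)}{\beta_n\beta_{n+k}}\to\frac{h-1}h<1,\qquad
\frac{b_n(q_{n+k}-q_n)}{\beta_nq_{n+k}+\beta_{n+k}q_n}\to\frac\gamma h<1,
\]
and neither ratio depends on $\kappa$. Hence $b_n(m_{n+k}-m_n)\le m_nm_{n+k}$, that is $c_n\ge0$, for all $n\ge n_0$, with $n_0$ independent of $\kappa$. We enlarge $n_0$ so that \eqref{zrec} holds for $n\ge n_0$.

Suppose that $z_{n-k}z_n<0$ for some $n\ge n_0$. By \eqref{zrec}, the signs of $z$ alternate from then on along this residue class, and at every step
\[
|z_{n+k}|\ge\Big(1+\frac{m_{n+k}}{b_n}\Big)\min\big(|z_{n-k}|,|z_n|\big).
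\]
Now $m_{n+k}/b_n\ge c\kappa n^{2\gamma-h}$, and $2\gamma-h>-1$. So $|z_n|$ grows faster than any power of $n$, which contradicts $z_n=O(b_n)$.

Therefore $z_{n-k}z_n\ge0$, and so $|z_n|\le m_n|w_n|$, for all $n\ge n_0$. Letting $\kappa\to0$, we find that the real and imaginary parts of the Laplace transform of $\psi$ satisfy
\[
|w_{n+k}-w_n|\le\frac{\lambda+\beta_n}{b_n}\,|w_n|,\qquad n\ge n_0 .
\]
Here $(\lambda+\beta_n)/b_n\to0$, and $b_n^{1/2}w_n$ is bounded by Lemma \ref{growth} with $\kappa=0$. This proves \eqref{out}.
\end{proof}

\begin{remark}\label{last}
Take $\psi^0=e_n$. Since \eqref{Q} is uniform in $\kappa$, the limit satisfies $\int_0^\infty e^{-\lambda t}\|\psi_t\|^2\dd t\le C(1+n)^{-2\alpha}$. For large $n$ it therefore loses norm. Thus the evolution selected by the noise is not generated by any self-adjoint extension of $H^{(k)}$.
\end{remark}

\appendix
\section{A technical lemma}\label{App}
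We prove Lemma \ref{lyap}. For a real sequence $y$ and $r\ge0$, let $T_r(y)$ be the symmetric matrix whose $(n,n+rk)$ and $(n+rk,n)$ entries equal $y_n$, all others being zero. By \eqref{comm},
\begin{align*}
[T_0(f),B]&=T_1\big(b_n(f_{n+k}-f_n)\big),\\
[T_1(g),B]&=T_0\big(2b_ng_n-2b_{n-k}g_{n-k}\big)+T_2\big(b_ng_{n+k}-b_{n+k}g_n\big),\\
[T_2(y),B]&=T_1\big(b_{n+k}y_n-b_{n-k}y_{n-k}\big)+T_3\big(b_ny_{n+k}-b_{n+2k}y_n\big).
\end{align*}
We regard $b$ as a smooth function on $[0,\infty)$. Then $b(x)\sim x^h$, $b'(x)\sim hx^{h-1}$ and $b''(x)=O(x^{h-2})$.

Let first $L=N^\gamma$. The dissipative part of $\cL^\dagger$ maps $T_r(y)$ to $-T_r(\delta^{(r)}_ny_n)$, where
\[
\delta^{(r)}_n=\tfrac\kappa2\big((n+rk)^\gamma-n^\gamma\big)^2\sim r^2\delta n^{2\gamma-2},\qquad\delta=\tfrac12\kappa\gamma^2k^2 .
\]
Given $g$, define
\[
f_n=-\sum_{l\ge0}\frac{\delta^{(1)}_{n+lk}\,g_{n+lk}}{b_{n+lk}} .
\]
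When this series converges, $b_n(f_{n+k}-f_n)=\delta^{(1)}_ng_n$, and hence
\begin{equation}\label{cancel}
\cL^\dagger\big(T_0(f)+T_1(g)\big)=[T_1(g),B].
\end{equation}

\textbf{Case 1: $2\gamma<h+1$.} Take $g_n=1-(1+n)^{-1/4}$. The series for $f$ converges, and $|f_n|\le C\kappa$. Put $Y=T_0(f)+T_1(g)$.

In row $n$ of \eqref{cancel}, the diagonal entry is $2k(bg)'(n)+O(n^{h-2})$. For large $n$, each of the two other nonzero entries has modulus $k(b'g-bg')(n)+O(n^{h-2})$. The diagonal entry therefore exceeds the sum of the two moduli by
\[
4k(bg')(n)+O(n^{h-2})\sim kn^{h-5/4}.
\]
Since $h\ge\frac32$, diagonal dominance gives $\cL^\dagger Y\ge c\Lambda^{1/4}-C$. The constants do not depend on $\kappa$.

\textbf{Case 2: $h+1\le2\gamma<2h$.} Choose $\theta$ with $2\gamma-1-h<\theta<h-1$, and put $\nu=h-1-\theta>0$. For a constant $\eta>0$, take
\[
g_n=(1+n)^{-\theta},\qquad y_n=-\eta(1+n)^{h+1-2\gamma-\theta},\qquad Y=T_0(f)+T_1(g)+T_2(y).
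\]
The series for $f$ converges, and $Y$ has order $0$. The formulas above give
\[
\cL^\dagger Y=\sum_{r=0}^3T_r\big(n^\nu(\zeta_r+o(1))\big),\qquad \zeta_0=2k(h-\theta),\quad\zeta_2=4\delta\eta-k(h+\theta).
\]
If $2\gamma>h+1$, then $\zeta_1=\zeta_3=0$. If $2\gamma=h+1$, then $\zeta_1=-\eta k(2h-\theta)$ and $\zeta_3=\eta k(2h+\theta)$.

Thus $\Lambda^{-\nu/2}(\cL^\dagger Y)\Lambda^{-\nu/2}$ is a compact perturbation of the Toeplitz matrix $\sum_rT_r(\zeta_r)$. The latter is bounded below by the minimum of
\[
\zeta(\phi)=\zeta_0+2\sum_{r=1}^3\zeta_r\cos r\phi .
\]
For every $c>0$, a compact symmetric operator is bounded below by $-c-CP_R$ for suitable $C$ and $R$. So it suffices to arrange that $\min\zeta>0$.

If $2\gamma>h+1$, choose $\eta$ so that $\zeta_2=0$. Then $\zeta\equiv\zeta_0>0$.

If $2\gamma=h+1$, then $\theta$ may be taken arbitrarily small. At $\theta=0$, the identity $\cos3\phi-\cos\phi=-4\cos\phi\sin^2\phi$ gives
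\[
\zeta(\phi)\ge8\delta\eta+(4kh-16\delta\eta-16\eta kh)\sin^2\phi .
\]
For small $\eta$ this is at least $8\delta\eta$. We fix such an $\eta$ and then take $\theta>0$ small.

In both cases we obtain $Y'$ by symmetry. The unitary $\Theta=e^{\im\pi N/k}$ satisfies $\Theta B\Theta^*=-B$ and commutes with $N$. Hence $\cL(\Theta Y\Theta^*)=\Theta(\cL^\dagger Y)\Theta^*$, and we take $Y'=\Theta Y\Theta^*$.

\textbf{Photon loss.} Let $L=a$. Take $g$ as in Case 1, $Y=T_1(g)$ and $Y'=-Y$. The Hamiltonian parts of $\cL^\dagger Y$ and of $\cL Y'$ both equal $[T_1(g),B]$, which is $\ge c\Lambda^{1/4}-C$. The dissipative parts are
\[
\kappa\,T_1\Big(\sqrt{n(n+k)}\,g_{n-1}-(n+\tfrac k2)g_n\Big)\quad\text{and}\quad-\kappa\,T_1\Big(\sqrt{(n+1)(n+k+1)}\,g_{n+1}-(n+\tfrac k2)g_n\Big).
\]
They have norm $O(\kappa)$, because $g$ is bounded and $g_{n+1}-g_n=O(1/n)$. This completes the proof. \qed

\begin{thebibliography}{99}
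\bibitem{AFLBB} S.~Ashhab, F.~Fischer, D.~Lonigro, D.~Braak and D.~Burgarth. Finite-dimensional approximations of generalized squeezing. \emph{Phys. Rev. A}, 113:013703, 2026.
\bibitem{BFM} D.~Barbato, F.~Flandoli and F.~Morandin. Uniqueness for a stochastic inviscid dyadic model. \emph{Proc. Amer. Math. Soc.}, 138:2607--2617, 2010.
\bibitem{BM} S.~L. Braunstein and R.~I. McLachlan. Generalized squeezing. \emph{Phys. Rev. A}, 35:1659, 1987.
\bibitem{BFMZ} Z.~Brze\'zniak, B.~Ferrario, M.~Maurelli and M.~Zanella. Global well posedness and ergodic results in regular Sobolev spaces for the nonlinear Schr\"odinger equation with multiplicative noise and arbitrary power of the nonlinearity. arXiv preprint, 2024.
\bibitem{CF} A.~M. Chebotarev and F.~Fagnola. Sufficient conditions for conservativity of minimal quantum dynamical semigroups. \emph{J. Funct. Anal.}, 153:382--404, 1998.
\bibitem{CGM} P.~Costa Rico, P.~Gondolf and T.~M\"obus. Instantaneous Sobolev regularization for dissipative bosonic dynamics. arXiv:2512.04066.
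\bibitem{Davies} E.~B. Davies. Quantum dynamical semigroups and the neutron diffusion equation. \emph{Rep. Math. Phys.}, 11:169--188, 1977.
\bibitem{FBL1} F.~Fischer, D.~Burgarth and D.~Lonigro. Self-adjoint realizations of higher-order squeezing operators. arXiv:2508.09044.
\bibitem{FBL2} F.~Fischer, D.~Burgarth and D.~Lonigro. Essentially singular limits of Jacobi operators and applications to higher-order squeezing. arXiv:2605.21355.
\bibitem{FSBL} F.~Fischer, H.~Schulz-Baldes, D.~Burgarth and D.~Lonigro. When is a bosonic operator a Hamiltonian? arXiv:2610.33545.
\bibitem{FNS} R.~A. Fisher, M.~M. Nieto and V.~D. Sandberg. Impossibility of naively generalizing squeezed coherent states. \emph{Phys. Rev. D}, 29:1107, 1984.
\bibitem{GMR} P.~Gondolf, T.~M\"obus and C.~Rouz\'e. Energy preserving evolutions over bosonic systems. arXiv:2307.13801.
\bibitem{Kh} R.~Khasminskii. \emph{Stochastic Stability of Differential Equations}. Springer, second edition, 2012.
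\bibitem{Mau} M.~Maurelli. Non-explosion by Stratonovich noise for ODEs. \emph{Electron. Commun. Probab.}, 25, 2020.
\bibitem{PSV} G.~C. Papanicolaou, D.~W. Stroock and S.~R.~S. Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke University, 1977.
\bibitem{Pazy} A.~Pazy. \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}. Springer, 1983.
\bibitem{RR} R.~Robin and P.~Rouchon. Convergence analysis of Galerkin approximations for the Lindblad master equation. arXiv:2510.11416.
\bibitem{RMS} D.~Rudolph, A.~Motamedi, D.~Sambrani, H.~R. Naeij, U.~Chabaud, S.~Gharibian and S.~Mehraban. Energy, bosons and computational complexity. arXiv:2510.08545.
\bibitem{SHW} I.~Siemon, A.~S. Holevo and R.~F. Werner. Unbounded generators of dynamical semigroups. arXiv:1707.02266.
\bibitem{Zw} M.~Zworski. Scattering resonances as viscosity limits. In \emph{Algebraic and Analytic Microlocal Analysis}, Springer, 2018.
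\end{thebibliography}
\end{document}
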